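\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title{Deciding finiteness of matrix groups by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the result of Detinko,
Flannery and O'Brien that finiteness of a finitely generated matrix
group over any field can be decided by means of a congruence image
over a finite field. The proof rests on cancelling a matrix whose
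image is invertible. For a finite group we also obtain an isomorphic
copy of the same degree over a finite field, by a procedure that
always terminates.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the main result of Detinko,
Flannery and O'Brien \cite{DFO}. Let $G\leq\GL(n,\F)$ be given by
finitely many generators, where $\F$ is a field of any
characteristic. The result has three parts. First, one can construct
an \emph{SW-homomorphism} for $G$: a congruence homomorphism into some
$\GL(n,q)$ such that all torsion elements of the kernel are unipotent.
This is an effective form of a theorem of Selberg and Wehrfritz
\cite[4.8]{Wehrfritz}. Second, this homomorphism can be used to decide
whether $G$ is finite. Third, if $G$ is finite then one can search for
an isomorphic copy of $G$ in some $\GL(n,q)$. The search in \cite{DFO}
succeeds in practice, but is not guaranteed to stop in positive
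characteristic when there are several indeterminates.

Finiteness testing has a long history. Groups over $\Q$ are treated
in \cite{BBR}, and groups over function fields in
\cite{Detinko,DF,Positive,Ivanyos,RTB}. As observed in
\cite{Positive}, these cases cover all fields if the degree is allowed
to increase. For matrix semigroups see \cite{Jacob,MS}, and
\cite{Monoids} for recent complexity bounds over $\Q$. A short account
of the theorems of Mal'cev and Selberg on congruence images is in
\cite{Nica}.

We prove the three parts in Proposition~\ref{construct},
Theorem~\ref{criterion} and Theorem~\ref{copy}, the last with
termination in every case. The idea is to lift the congruence image to
a finite subset $T$ of $G$, and to record by \emph{differences} of
matrices how $T$ fails to be closed under multiplication by the
generators. Then $G$ is finite exactly when the differences vanish
(in characteristic zero), or all products of $n$ of them vanish (in
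positive characteristic). Beyond linear algebra and the pigeonhole
principle, the proof needs only Eisenstein's criterion. It uses no
theory of Noetherian or Dedekind rings, and no structure theory of
linear groups or matrix algebras.

Section~\ref{kernels} contains two cancellation lemmas.
Section~\ref{construction} constructs SW-homomorphisms for all fields
at once, and Section~\ref{algorithms} gives the algorithms. In
Section~\ref{comparison} we compare the argument with earlier ones and
identify the ideas taken from them.

\section{Kernels of congruence homomorphisms}\label{kernels}

Let $R$ be a subring of a field $\F$, and let $\rho$ be a maximal
ideal of $R$. We write $\phi$ for reduction modulo $\rho$, both on $R$
and on $\Mat(n,R)$, and $\Gamma_\rho$ for the kernel of $\phi$ on
$\GL(n,R)$. If $u,w\in\Mat(n,R)$, then
\[
\tag{$*$} uw=0\ \text{ and }\ \phi(w)\text{ invertible}
\quad\Longrightarrow\quad u=0 .
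\]
Indeed $\phi(\det w)\neq0$, so $w$ is invertible over $\F$.

For a set $C$ of matrices, $C^i$ denotes the set of products of $i$
elements of $C$, with $C^0=\{1_n\}$. We write $C^i=0$ if all these
products are zero.

\begin{lemma}\label{nilpotent}
If $C\subseteq\Mat(n,\rho)$ generates a finite multiplicative
semigroup, then $C^n=0$.
\end{lemma}

\begin{proof}
Let the semigroup have $e$ elements. In a product of $e+1$ elements of
$C$, two non-empty initial segments have the same value, say $u=uv$
with $\phi(v)=0$. Then $u(1_n-v)=0$, so $u=0$ by ($*$). Hence
$C^{e+1}=0$.

Let $V_i$ be the $\F$-span of the rows of the matrices in $C^i$, so
that
\[
\tag{$**$} V_0=\F^n,\qquad V_{i+1}=\sum_{c\in C}V_ic .
\]
This chain descends, and is constant once two consecutive terms agree.
Since it reaches $0$, the dimension drops at each step until then.
Thus $V_n=0$.
\end{proof}

\begin{lemma}\label{torsion}
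Suppose that $h\in\Gamma_\rho$ has prime order $\ell$. Then
$\ell=\ch(R/\rho)$. If $\F$ has finite degree $d$ over a rational
function field $\LL=\Q(x_1,\dots,x_m)$, $m\geq0$, then also
$\ell\leq nd+1$.
\end{lemma}

\begin{proof}
Put $f(t)=1+t+\dots+t^{\ell-1}$. We have $(h-1_n)f(h)=0$ and
$h\neq1_n$. By ($*$), the matrix $\phi(f(h))=\ell1_n$ is not
invertible, which is the first claim.

For the second, $f$ is irreducible over $\LL$, by Eisenstein's
criterion for $f(t+1)$ at the prime $\ell$ of $\Z[x_1,\dots,x_m]$. The
nullspace of $f(h)$ in $\F^n$ is therefore a non-zero vector space
over the field $\LL[t]/(f)$, with $t$ acting as $h$. Comparing
dimensions over $\LL$ gives $\ell-1\leq nd$.
\end{proof}

\section{Constructing SW-homomorphisms}\label{construction}

From now on $G=\langle S\rangle$, where $S\subseteq\GL(n,\F)$ is
finite. After adjoining inverses, we assume that $S=S^{-1}$.

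As in \cite{DFO}, we may take $\F$ to be finitely generated, and we
suppose it given as a finite extension of a rational function field.
Thus let $D$ be $\Z[x_1,\dots,x_m]$ or $\F_p[x_1,\dots,x_m]$, where
$m\geq0$, and let $\LL$ be its field of fractions. Then $\F$ is
specified by an $\LL$-basis $b_1=1,b_2,\dots,b_d$ and its
multiplication table. Every finitely generated field has this form,
and $\F/\LL$ need not be simple or separable. For the fields in
\cite[Section 3]{DFO}, products of powers of the given algebraic
generators provide such a basis.

\begin{proposition}\label{construct}
Given a finite set $X\subseteq\F$, one can construct a subring $R$ of
$\F$ containing $X$, and a homomorphism $\phi$ from $R$ onto a finite
field $\F_q$, whose kernel $\rho$ has the following property. Every
torsion element of $\Gamma_\rho$ is trivial if $\ch\F=0$, and
unipotent if $\ch\F>0$.
\end{proposition}

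\begin{proof}
Let $\mu\in D\setminus\{0\}$ be a common denominator for the
coordinates of the elements of $X$ and of the products $b_ib_j$. With
$\Delta=D[1/\mu]$,
\[
R=\Delta b_1\oplus\dots\oplus\Delta b_d
\]
is a ring containing $X$. Let $p=\ch\F$ if this is positive. Otherwise
choose a prime $p>nd+1$ such that $\mu$ is non-zero modulo $p$. Over a
finite field of characteristic $p$ with more than $\deg\mu$ elements,
find a point $a$ with $\mu(a)\neq0$. Evaluation at $a$ is defined on
$\Delta$, and its kernel $\sigma$ is a proper ideal of finite index.
So $R/\sigma R$, being free of rank $d$ over $\Delta/\sigma$, is a
non-zero finite commutative ring. Its multiplication table is that of
the $b_i$, evaluated at $a$. Find a maximal ideal of this finite ring,
and let $\phi$ be the resulting map from $R$ onto the residue field.

If $\ch\F=0$ then $\Gamma_\rho$ has no element of prime order, by
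Lemma~\ref{torsion} and the choice of $p$. If $\ch\F=p$ and
$h\in\Gamma_\rho$ has finite order, then $h-1_n$ lies in the finite
ring $\F_p[h]$, so $(h-1_n)^n=0$ by Lemma~\ref{nilpotent}.
\end{proof}

We always include in $X$ the entries of the matrices in $S$. Then
$G\leq\GL(n,R)$, and $\phi$ is an SW-homomorphism for $G$.

\section{Finiteness algorithms}\label{algorithms}

\subsection{Deciding finiteness}

Fix an SW-homomorphism $\phi$ for $G$. Let $T$ be a subset of $G$ that
contains $1_n$ and is mapped bijectively onto $\phi(G)$. For $g\in G$,
let $\overline g$ be the element of $T$ with the same image as $g$.
Define the finite set
\[
C=\{\,ts-\overline{ts}\mid t\in T,\ s\in S\,\}\subseteq\Mat(n,\rho).
\]

\begin{theorem}\label{criterion}
\
\begin{itemize}
\item[{\rm (i)}] If $\ch\F=0$, then $G$ is finite if and only if
$C=0$.
\item[{\rm (ii)}] If $\ch\F=p>0$, then $G$ is finite if and only if
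$C^n=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $G$ is finite then it meets the torsion-free group
$\Gamma_\rho$ trivially. So $\phi$ is injective on $G$, and $C=0$.
Conversely, if $C=0$ then $TS\subseteq T$, whence $G=T$.

(ii) If $G$ is finite then its $\F_p$-span is a finite ring containing
$C$, and $C^n=0$ by Lemma~\ref{nilpotent}. Conversely, suppose that
$C^n=0$. Then the $\F_p$-span $M$ of $\bigcup_{i\geq0}C^iT$ is finite.
For $u\in C^i$, $t\in T$ and $s\in S$,
\[
(ut)s=u\,\overline{ts}+u\,(ts-\overline{ts})\,1_n
\ \in\ C^iT+C^{i+1}T .
\]
Hence $MS\subseteq M$. Since $1_n\in M$, it follows that
$G\subseteq M$.
\end{proof}

Finiteness is therefore decided by the following procedure.

\bigskip

\texttt{IsFiniteByDifferences}

\smallskip

Input: a finite set $S=S^{-1}\subseteq\GL(n,\F)$.

Output: whether $\langle S\rangle$ is finite.

\smallskip

\begin{enumerate}
\item Construct $\phi$ by Proposition~\ref{construct}.
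\item $T:=\{1_n\}$. While there are $t\in T$ and $s\in S$ with
$\phi(ts)\notin\phi(T)$, add $ts$ to $T$.
\item $C:=\{ts-\overline{ts}\mid t\in T,\ s\in S\}$.
\item If $\ch\F=0$, return whether $C=0$. Otherwise compute $V_n$ by
($**$), and return whether $V_n=0$.
\end{enumerate}

\bigskip

Step (2) stops because $\GL(n,q)$ is finite. At that point $\phi(T)$
contains $1_n$ and is closed under right multiplication by $\phi(S)$,
so $T$ is as required.

\begin{remark}
In characteristic $p$ there is no need to list $\phi(G)$. Choose
$T\subseteq G$, with $1_n\in T$, to lift a basis of the $\F_p$-span of
$\phi(G)$, and let $\overline g$ be the $\F_p$-linear combination of
$T$ with the same image as $g$. The proof of (ii) is unchanged. Such a
set $T$ has at most $n^2\log_pq$ elements, and is found by replacing
$\phi(T)$ with its $\F_p$-span in step (2).
\end{remark}

\subsection{Working from a presentation}

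The test in \cite[Section 4.2]{DFO} starts from a presentation of
$\phi(G)$ on the images of the generators. Evaluating the relators in
$G$ gives a finite set $K$ whose normal closure is
$N=G\cap\Gamma_\rho$. Although decidability is already proved, we show
that this form of the test follows as well. Put $W_0=\F^n$, and let
$W_{i+1}$ be the smallest $S$-invariant subspace containing
$W_i(k-1_n)$ for all $k\in K$. These subspaces are computable by
linear algebra.

\begin{corollary}\label{presentation}
If $\ch\F=0$, then $G$ is finite if and only if $K\subseteq\{1_n\}$.
If $\ch\F=p>0$, then the following are equivalent: $G$ is finite;
$W_n=0$; $N$ is conjugate to a group of unitriangular matrices.
\end{corollary}

\begin{proof}
In characteristic zero, $N$ is torsion-free and of finite index, which
gives the claim. In characteristic $p$, let $J$ be the ideal generated
by the $k-1_n$, $k\in K$, in the $\F_p$-span of $G$. The homomorphism
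$g\mapsto g+J$ is trivial on $K$, and hence on $N$. Therefore
$C\subseteq J\subseteq\Mat(n,\rho)$. By Lemma~\ref{nilpotent} and
Theorem~\ref{criterion}, $G$ is finite if and only if $J^n=0$.

By induction, $W_i$ is spanned by the rows of the matrices in $J^i$,
so $J^n=0$ means that $W_n=0$. Also $J$ is generated by the $h-1_n$,
$h\in N$, and $g(h-1_n)=(ghg^{-1}-1_n)g$ for $g\in G$. So $J^n=0$ if
and only if $(h_1-1_n)\cdots(h_n-1_n)=0$ for all $h_i\in N$. This
holds if $N$ is unitriangular in some basis. Conversely, if $W_n=0$
then $N$ is unitriangular in a basis adapted to the $W_i$.
\end{proof}

In particular, let $G=\langle g\rangle$ and let $\phi(g)$ have order
$e$. Then $g$ has finite order if and only if $g^e$ is trivial
($\ch\F=0$) or unipotent ($\ch\F>0$).

\subsection{Constructing an isomorphic copy}

\begin{theorem}\label{copy}
If $G$ is finite, then one can construct an SW-homomorphism that
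embeds $G$ in some $\GL(n,q)$.
\end{theorem}

\begin{proof}
Carry out steps (1)--(3). If $C=0$, as always happens in
characteristic zero, then $G=T$ and $\phi$ is injective on $G$.
Otherwise $C$ contains $g-g'$ for distinct $g,g'\in G$ with
$\phi(g)=\phi(g')$. Add to $X$ the inverse of a non-zero entry of
$g-g'$, and start again. That entry is a unit in every later ring $R$,
so every later $\phi$ separates $g$ from $g'$. Thus no pair occurs
twice, and the process stops because $G$ is finite.
\end{proof}

The same proof works with the pairs $(k,1_n)$, $k\in K$, if a
presentation is used in place of $T$. As in \cite[Section 4.3]{DFO},
the order and subgroup structure of $G$ can now be computed in the
copy. A matrix $x\in\GL(n,\F)$ lies in $G$ if and only if
$\langle G,x\rangle$ is finite of order $|G|$.

\section{Comparison with earlier proofs}\label{comparison}

The plan of reducing to a finite field and examining the kernel is
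that of \cite{DFO}. There, torsion in the kernel is controlled by the
Krull Intersection Theorem and results on Dedekind domains, and four
types of field are treated in turn. The proof of Selberg's theorem in
\cite{Nica} also uses Krull's theorem, together with the Hilbert Basis
Theorem and Noether normalization. Here these are replaced by ($*$)
and one free module. The first claim of Lemma~\ref{torsion} gives
\cite[Proposition 2.1]{DFO} without its Noetherian hypothesis.

In positive characteristic, the test of \cite{DFO} further depends on
finite generation of the congruence subgroup, triangularization of
unipotent groups, finiteness of finitely generated unipotent groups,
and a unipotency test for normal closures from
\cite[Section 5.2]{Tits}. Lemma~\ref{nilpotent} and the displayed
identity in the proof of Theorem~\ref{criterion} take the place of all
four.

The closest precedent for Theorem~\ref{criterion}(ii) is
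\cite{Positive}, which builds on \cite{Detinko}. For finite $G$, the
kernel of a specialization on the enveloping algebra lies in the
radical \cite[Lemma 2.5]{Positive}; Lemma~\ref{nilpotent} is an
elementary version of that fact. Differences like ours, which are
additive analogues of Schreier generators, appear in
\cite[Section 3]{Positive}. They are used there one at a time to find
a submodule. The algorithm then recurses on the constituents, and
concludes from the finiteness of finitely generated unipotent groups.
Our contribution is to treat the differences together, which gives a
single condition with a direct proof in both directions.

Another route to decidability is to enumerate $G$ until the list
closes or an element is found to have infinite order; compare
\cite{Jacob,MS}. Its termination is Schur's theorem that finitely
generated periodic linear groups are finite. Even a short proof of that
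theorem, such as \cite{Steinberg}, uses Burnside's theorem on
irreducible algebras, the trace form, and induction on a block
triangular form. This route also needs a test for finite order, and
does not produce a congruence image.

The individual devices that we use are classical. Cancelling $1_n-v$
is familiar from Nakayama's lemma, and repeated initial segments from
the proof that finite nil semigroups are nilpotent.
Lemma~\ref{torsion} combines the usual geometric series argument for
roots of unity in a local ring with the cyclotomic degree bound, which
is also used in \cite[Lemma 3.2]{DFO}. Inverting an element so that it
survives reduction comes from the standard proof of Mal'cev's theorem;
see \cite{Nica}.

We have not implemented our procedures, and make no claim about their
speed. The order bounds and alternative choices of prime in \cite{DFO}
serve to shorten computations, and are not needed for the results
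above.

\begin{thebibliography}{99}

\bibitem{Monoids}
R. Ait El Manssour, R. Guttenberg, N. Lhote, M. Shirmohammadi, and
J. Worrell, \emph{Revisiting finiteness of matrix monoids}, ICALP 2026,
LIPIcs 374, Article 158; arXiv:2611.26143.

\bibitem{BBR}
L. Babai, R. Beals, and D. N. Rockmore, \emph{Deciding finiteness of
matrix groups in deterministic polynomial time}, Proc. ISSAC '93, ACM,
1993, 117--126.

\bibitem{Detinko}
A. S. Detinko, \emph{On deciding finiteness for matrix groups over
fields of positive characteristic}, LMS J. Comput. Math. \textbf{4}
(2001), 64--72.

\bibitem{DF}
A. S. Detinko and D. L. Flannery, \emph{On deciding finiteness of
matrix groups}, J. Symbolic Comput. \textbf{44} (2009), 1037--1043.

\bibitem{Positive}
A. S. Detinko, D. L. Flannery, and E. A. O'Brien, \emph{Deciding
finiteness of matrix groups in positive characteristic}, J. Algebra
\textbf{322} (2009), 4151--4160; arXiv:1905.07017.

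\bibitem{Tits}
A. S. Detinko, D. L. Flannery, and E. A. O'Brien, \emph{Algorithms for
the Tits alternative and related problems}, J. Algebra \textbf{344}
(2011), 397--406; arXiv:1905.05234.

\bibitem{DFO}
A. S. Detinko, D. L. Flannery, and E. A. O'Brien, \emph{Recognizing
finite matrix groups over infinite fields}, J. Symbolic Comput.
\textbf{50} (2013), 100--109; arXiv:1905.04704.

\bibitem{Ivanyos}
G. Ivanyos, \emph{Deciding finiteness for matrix semigroups over
function fields over finite fields}, Israel J. Math. \textbf{124}
(2001), 185--188.

\bibitem{Jacob}
G. Jacob, \emph{Un algorithme calculant le cardinal, fini ou infini,
des demi-groupes de matrices}, Theoret. Comput. Sci. \textbf{5}
(1977), 183--204.

\bibitem{MS}
A. Mandel and I. Simon, \emph{On finite semigroups of matrices},
Theoret. Comput. Sci. \textbf{5} (1977), 101--111.

\bibitem{Nica}
B. Nica, \emph{Linear groups -- Malcev's theorem and Selberg's lemma},
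arXiv:1306.2385.

\bibitem{RTB}
D. N. Rockmore, K.-S. Tan, and R. Beals, \emph{Deciding finiteness for
matrix groups over function fields}, Israel J. Math. \textbf{109}
(1999), 93--116.

\bibitem{Steinberg}
B. Steinberg, \emph{Yet another solution to the Burnside problem for
matrix semigroups}, arXiv:0811.2541.

\bibitem{Wehrfritz}
B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\end{thebibliography}

\end{document}
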